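\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem*{cora}{Corollary A}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\BarC}{Bar}
\newcommand{\cJac}{\widehat{\Jac}}
\newcommand{\lot}{\otimes^{\mathbb{L}}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Finite-dimensional algebras are efficient}
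\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the efficiency problem for finite-dimensional associative algebras: the homological lower bound on the number of relations minus the number of generators is always attained by a polynomial presentation. More generally, the relation gap of an algebra that is finitely presented as a module over its base ring can be closed by adding generators and relations in pairs. This gives a stable version of Bongartz's count of relations for quivers with oriented cycles. We adapt the construction to potentials, and show that every finite-dimensional completed Jacobi algebra is the uncompleted Jacobi algebra of a polynomial potential. Finally we construct uncompleted, stably minimal models of connective dg algebras with Artinian zeroth cohomology, which solves the analogue of Wall's $D(2)$ problem for these dg algebras.
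\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field. We ask how many relations are needed to define a finite-dimensional $k$-algebra $A$. Suppose for the moment that $A$ is local with residue field $k$, and put $d=\dim\Ext^1_A(k,k)$ and $r=\dim\Ext^2_A(k,k)$. Then $A$ is the quotient of the power series ring $k\langle\!\langle x_1,\ldots,x_d\rangle\!\rangle$ by the closure of an ideal with $r$ generators, and these can be taken to be polynomials. The same polynomials need not define $A$ as a quotient of the free algebra. They define an algebra whose completion at the origin is $A$, and Ext groups at the origin say nothing about its other representations. For example, $x^2-x^3$ defines $k[x]/x^2$ only after completion. In one variable we can divide out the unwanted factor. In several noncommuting variables no such device is available, and imposing a power of the augmentation ideal costs further relations.

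The corresponding question for groups is classical. If $G=F/N$ with $F$ free of finite rank, the \emph{relation gap} is the difference between the minimal number of normal generators of $N$ and the minimal number of generators of the $G$-module $N/[N,N]$. For a finite group the second number is determined by cohomology, and a long-standing problem asks whether the resulting bound on presentations is attained; see \cite{gruenberg,gkkl,harlander}. For a finite $p$-group this is the question of whether $G$ is \emph{efficient}: does it have an abstract presentation with the same deficiency as its minimal pro-$p$ presentation? We answer the question for algebras. Our first main theorem works over any commutative base ring $C$.

\begin{thma}[\ref{gap}]
Let $A=C\langle x_1,\ldots,x_d\rangle/I$ be finitely presented as a $C$-module. Suppose that the $A$-bimodule $I/I^2$ is generated by $r$ elements. Then for some $m$, the algebra $A$ has a presentation with $d+m$ generators and $r+m$ relations.
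\end{thma}

The proof is short. Lifting the generators of $I/I^2$ gives an algebra which maps onto $A$ with idempotent kernel. This kernel is finitely generated as a \emph{one-sided} ideal, so its generators are annihilated by a square matrix which becomes the identity over $A$. Adjoining a left inverse to that matrix kills the kernel, and takes exactly as many generators as relations. One consequence is that the deficiency of the group ring cannot detect a relation gap in a finite group.

\begin{cora}[\ref{grouprings}]
Let $G=F/N$ be a finite group, with $F$ free of rank $d$. If the $G$-module $N/[N,N]$ is generated by $r$ elements, then for some $m$ the ring $\Z G$ has a presentation with $d+m$ generators and $r+m$ relations.
\end{cora}

The \emph{deficiency} $\df(A)$ is the supremum, over finite presentations of $A$, of the number of generators minus the number of relations. Over a field, Theorem A computes it. Write $h^p(M)$ for the dimension of the Hochschild cohomology $HH^p(A,M)$.

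\begin{thmb}[\ref{deficiency}]
Let $A$ be a nonzero finite-dimensional $k$-algebra. Then
$$\df(A)=1-\max_M\left\lceil\frac{h^0(M)-h^1(M)+h^2(M)}{\dim M}\right\rceil,$$
where $M$ runs over the simple $A$-bimodules. If $A$ is local with residue field $k$, then $\df(A)=\dim\Ext^1_A(k,k)-\dim\Ext^2_A(k,k)$.
\end{thmb}

There is a finer statement for bound quiver algebras, in which the optimum is attained between every pair of vertices at once (\ref{boundquiver}).

The difference between completed and uncompleted presentations also arises for quivers with potential. Jacobi algebras in cluster theory are defined using completed path algebras \cite{dwz}, as are those arising from deformations of flopping curves \cite{dw}. If the completed Jacobi algebra is finite-dimensional then the potential can be made polynomial \cite{huazhou}, but this gives no control over the uncompleted Jacobi algebra. We show that adding a trivial summand and changing coordinates removes the difference altogether.

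\begin{thmc}[\ref{jacobi}, \ref{ginzburg}]
Let $(Q,W)$ be a quiver with potential whose completed Jacobi algebra $\cJac(Q,W)$ is finite-dimensional. Then there is a quiver with polynomial potential $(Q',W')$, right equivalent to the direct sum of $(Q,W)$ and a trivial quiver with potential, such that
$$kQ'/(\partial_aW' : a\text{ an arrow of }Q')\cong\cJac(Q,W).$$
The uncompleted Ginzburg dg algebra of $(Q',W')$ is quasi-isomorphic to its completion. If $Q$ has no loops then neither does $Q'$.
\end{thmc}

In \S5 we turn to dg algebras. Wall showed that the number of cells needed to build a space is governed by its chain complex, except possibly in dimension two \cite{wall}; the exception is his $D(2)$ problem. For an augmented dg algebra $B$ the role of the chain complex is played by the bar construction, whose cohomology in degree $-p$ we denote by $T_p(B)$. The same difficulty appears in the same place, and our construction removes it.

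\begin{thmd}[\ref{models}]
Let $B$ be a connective augmented dg algebra over $l=k^n$. Suppose that $H^0(B)$ is finite-dimensional with nilpotent augmentation ideal. Then $B$ is quasi-isomorphic to an uncompleted dg tensor algebra $(T_lV,d)$ with
$$V^0\cong T_1(B)\oplus M,\qquad V^{-1}\cong T_2(B)\oplus M,\qquad V^{-p}\cong T_{p+1}(B)\quad(p\geq2)$$
for some finite-dimensional $l$-bimodule $M$, and with $V$ zero in positive degrees.
\end{thmd}

Several related results were already known. For quivers without oriented cycles, Bongartz showed that any minimal system of relations is counted by $\Ext^2$ \cite[1.2]{bongartz}. The same count holds for homogeneous relations, by the graded Nakayama lemma, and for completed path algebras \cite[\S3]{birs}. In these cases no extra generators are needed. We do not know of an earlier result that covers arbitrary inhomogeneous relations on a quiver with cycles. The formula of Theorem B is modelled on the formulas for relation modules and profinite presentations of finite groups \cite{gruenberg,gkkl}. The proof of Theorem A is a noncommutative counterpart of a lemma of Mohan Kumar \cite{mohankumar}: if $I$ is an ideal in a commutative noetherian ring and $I/I^2$ has $r$ generators, then $(I,z)$ has $r+1$ generators for any element $z$. In place of the determinant trick we use Lewin's Schreier technique \cite{lewin} and a one-sided form of Cohn's inversion of matrices \cite{cohn}. The comparison of a dg algebra with its completion in \ref{completion} is a version of a theorem of Booth \cite[\S4.2]{booth}.

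There are two things that we do not prove. Our presentations use redundant generators, and we do not know whether one can always take $m=0$ when $C$ is a field. Over a general base ring one cannot (\ref{dedekind}). We also do not solve the problem for groups, where the method meets a real obstruction (\ref{groups}).

\section{Notation and conventions}

Throughout, $C$ is a commutative ring and $k$ is a field of any characteristic. Algebras are associative and unital, and modules are right modules. The two-sided ideal generated by a set of elements $f$ is written $(f)$.

Quivers are finite, and paths are composed from left to right, so that an arrow $a:i\to j$ satisfies $a=e_iae_j$. The path algebra of $Q$ is $CQ$, the span of its vertex idempotents is $l$, and the ideal generated by its arrows is $J$. A free algebra is the path algebra of a quiver with one vertex. An element of $e_i(CQ)e_j$ is \textbf{uniform}, and runs \textbf{from $i$ to $j$}. Relations are always taken to be uniform. An ideal $I\subseteq kQ$ is \textbf{admissible} if $J^N\subseteq I\subseteq J^2$ for some $N$.

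The rows and columns of a matrix over a path algebra are labelled by vertices, and each entry runs from the label of its row to the label of its column. The two lists of labels form the \textbf{shape} of the matrix. We write $1$ for the diagonal matrix of vertex idempotents. To adjoin a \textbf{matrix of new arrows} of a given shape is to add one arrow to the quiver for each entry. The ideal generated by a matrix is the ideal generated by its entries.

We grade cohomologically, and abbreviate `differential graded algebra' to \textbf{dga}. A dga is \textbf{connective} if it is zero in positive degrees.

\section{The relation gap}

In this section we prove Theorems A and B. We allow path algebras as well as free algebras, since this costs nothing and will be needed later.

\subsection{Closing the gap}

The following lemma is the only place where the finiteness of $A$ is used. Over a field it is part of the Schreier--Lewin formula \cite{lewin}.

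\begin{lem}\label{onesided}
Suppose that $A=CQ/I$ is finitely presented as a $C$-module. Then $I$ is generated as a left ideal by finitely many uniform elements.
\end{lem}
\begin{proof}
Choose a $C$-submodule $M\subseteq CQ$ which contains $1$, maps onto $A$, and has finitely many generators $b_t$. For each arrow or vertex idempotent $g$ and each $t$, choose $m_{g,t}\in M$ with $gb_t-m_{g,t}\in I$. Since $A$ is finitely presented, the $C$-module $M\cap I$ is finitely generated. Let $L\subseteq I$ be the left ideal generated by $M\cap I$ and the elements $gb_t-m_{g,t}$.

The $C$-module $L+M$ contains $1$ and is stable under left multiplication by every $g$, so it is all of $CQ$. Hence $I=L+(M\cap I)=L$. Finally, replace each generator $w$ by its components $e_iwe_j$, which still lie in $I$.
\end{proof}

\begin{lem}\label{nakayama}
Let $A=CQ/I$ be finitely presented as a $C$-module, and let $f$ be a set of elements of $I$ with $I=(f)+I^2$. Let $w_1,\ldots,w_q$ be uniform generators of the left ideal $I$, with $w_s$ starting at the vertex $i_s$. For every $N\geq1$ there are elements $u_{st}\in e_{i_s}I^Ne_{i_t}$ such that
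$$w_s\equiv\sum_tu_{st}w_t\mod (f).$$
\end{lem}
\begin{proof}
The ideal $I/(f)$ is idempotent, so $I=(f)+I^{N+1}$. Moreover $I^{N+1}=\sum_tI^Nw_t$. Express $w_s$ accordingly and multiply on the left by $e_{i_s}$.
\end{proof}

\begin{thm}\label{gap}
Let $A=C\langle x_1,\ldots,x_d\rangle/I$ be finitely presented as a $C$-module. Let $f_1,\ldots,f_r\in I$ be elements whose classes generate the $A$-bimodule $I/I^2$. Then there are an integer $m$ and elements $g_1,\ldots,g_m$ of $C\langle x_1,\ldots,x_d,z_1,\ldots,z_m\rangle$ such that
$$(f_1,\ldots,f_r,g_1,\ldots,g_m)=(I,z_1,\ldots,z_m).$$
In particular $A$ has a presentation with $d+m$ generators and $r+m$ relations.
\end{thm}
\begin{proof}
By \ref{onesided} and \ref{nakayama} there are a column $w=(w_1,\ldots,w_q)^{\mathrm t}$ of left generators of $I$ and a $q\times q$ matrix $U$ over $I$ such that $(1-U)w\equiv0$ modulo $(f)$. Put $m=q^2$, let $Z$ be a $q\times q$ matrix of new variables, and let the $g_i$ be the entries of
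$$G\coloneqq(1+Z)(1-U)-1=Z-U-ZU.$$
Clearly $(f,G)\subseteq(I,Z)$. Conversely, modulo $(f,G)$ we have
$$w\equiv(1+Z)(1-U)w\equiv0.$$
So $I\subseteq(f,G)$. In particular $U\equiv0$, and then $Z\equiv G\equiv0$.
\end{proof}

\begin{rmk}
Over a field, one may take the $b_t$ in \ref{onesided} to lift a basis of $A$. This gives $q\leq d\dim A$, and so $m\leq(d\dim A)^2$.
\end{rmk}

\begin{ex}\label{dedekind}
The extra generators cannot be avoided in this generality. Let $C$ be a Dedekind domain with a nonprincipal maximal ideal $I$, and take $d=0$ and $A=C/I$. Then $I/I^2$ is cyclic but $I$ is not.
\end{ex}

\subsection{Deficiency}

To apply \ref{gap} we need to count generators of $I/I^2$. This is done with a standard exact sequence.

\begin{lem}\label{sequence}
Let $A=CQ/I$ be projective as a $C$-module, and let $V$ be the span of the arrows of $Q$. There is an exact sequence of $A$-bimodules
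$$0\to I/I^2\to A\otimes_lV\otimes_lA\to A\otimes_lA\to A\to0,$$
in which $1\otimes a\otimes1$ is sent to $a\otimes1-1\otimes a$.
\end{lem}
\begin{proof}
Put $R=CQ$. The bimodule resolution $0\to R\otimes_lV\otimes_lR\to R\otimes_lR\to R\to0$ splits as a sequence of left modules. Applying $A\otimes_R-$ therefore gives a projective resolution of the right $R$-module $A$. Now apply $-\otimes_RA$ and use $\Tor_1^R(A,A)\cong I/I^2$.
\end{proof}

\begin{cor}\label{count}
Let $A=kQ/I$, and let $M$ be a finite-dimensional $A$-bimodule. If $A$ is finite-dimensional, then
$$\dim\Hom_{A^e}(I/I^2,M)=\sum_{a:i\to j}\dim e_iMe_j-\sum_i\dim e_iMe_i+h^0(M)-h^1(M)+h^2(M).$$
\end{cor}
\begin{proof}
The two middle bimodules in \ref{sequence} are projective. Hence the complex
$$\bigoplus_ie_iMe_i\to\bigoplus_{a:i\to j}e_iMe_j\to\Hom_{A^e}(I/I^2,M)$$
has cohomology $HH^p(A,M)$ for $p=0,1,2$. Take Euler characteristics.
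\end{proof}

\begin{thm}\label{deficiency}
Let $A$ be a nonzero finite-dimensional $k$-algebra, and put
$$\chi(A)\coloneqq\max_M\left\lceil\frac{h^0(M)-h^1(M)+h^2(M)}{\dim M}\right\rceil,$$
where $M$ runs over the simple $A$-bimodules. Then $\df(A)=1-\chi(A)$. If $A$ is local with residue field $k$, this number is $\dim\Ext^1_A(k,k)-\dim\Ext^2_A(k,k)$.
\end{thm}
\begin{proof}
Let $\Lambda$ be a finite-dimensional algebra. A finitely generated module $N$ is a quotient of $\Lambda^r$ if and only if its top is a quotient of the top of $\Lambda^r$. This happens if and only if $\dim\Hom_\Lambda(N,M)\leq r\dim M$ for every simple module $M$.

Take any surjection $k\langle x_1,\ldots,x_d\rangle\to A$, with kernel $I$. Applying the above with $\Lambda=A^e$ and using \ref{count}, we find that the minimal number of generators of $I/I^2$ is $d-1+\chi(A)$. Generators of $I$ give generators of $I/I^2$, so $\df(A)\leq1-\chi(A)$. The reverse inequality is \ref{gap}. In the local case the only simple bimodule is $k$, and $HH^p(A,k)\cong\Ext^p_A(k,k)$.
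\end{proof}

\begin{ex}
Let $G$ be a finite $p$-group. Then
$$\df(\mathbb F_pG)=\dim H^1(G,\mathbb F_p)-\dim H^2(G,\mathbb F_p).$$
So the deficiency of the abstract algebra $\mathbb F_pG$ equals the deficiency of $G$ as a pro-$p$ group.
\end{ex}

\begin{cor}\label{grouprings}
Let $G=F/N$ be a finite group, with $F$ free on $x_1,\ldots,x_d$. If the $G$-module $N/[N,N]$ is generated by $r$ elements, then for some $m$ the ring $\Z G$ has a presentation with $d+m$ generators and $r+m$ relations.
\end{cor}
\begin{proof}
Since $G$ is finite, the map $\Z\langle x_1,\ldots,x_d\rangle\to\Z G$ is onto. Let $I$ be its kernel, and view $\Z G$-bimodules as $G\times G$-modules. Multiply the $i$th basis element of the free bimodule $(\Z G\otimes\Z G)^d$ in \ref{sequence} on the right by $x_i^{-1}$. Its image becomes $x_i\otimes x_i^{-1}-1\otimes1$. So the middle map of \ref{sequence} is induced, along the diagonal $G\to G\times G$, from the map $(\Z G)^d\to\Z G$ with components $x_i-1$. The kernel of the latter is $N/[N,N]$; see \cite{gruenberg}. Induction is exact, so $I/I^2$ is induced from $N/[N,N]$ and has $r$ generators. Apply \ref{gap}.
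\end{proof}

\begin{rmk}\label{groups}
The proof of \ref{gap} keeps the relations $f$, and kills an unwanted ideal by solving a square system of equations which is nonsingular over $A$. By a theorem of Gerstenhaber and Rothaus \cite{gr}, a square system of equations over a finite group with nonsingular exponent matrix has a solution in some larger group. So the same procedure for groups cannot kill any element which survives in a finite quotient.
\end{rmk}

\section{Quivers and potentials}

From now on we work over $k$. We first refine \ref{gap} so that it creates no loops, and then realise the new relations as cyclic derivatives.

\subsection{Bound quivers}

The idea is to invert the matrix $1-U$ one vertex at a time, after splitting off the first arrow of each path.

\begin{prop}\label{triangular}
Let $Q$ have vertices $1,\ldots,n$, and let $I\subseteq J$ be an ideal of finite codimension in $kQ$. Let $f$ be a finite set of uniform elements with $I=(f)+I^2$. Then there are quivers $Q=Q^{(0)}\subseteq\cdots\subseteq Q^{(n)}$ and, for $1\leq v\leq n$, matrices $P_v$ and $D_v$ over $kQ^{(v-1)}$ with the following properties.
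\begin{enumerate}
\item The entries of $D_v$ lie in the ideal generated by $I^2$, and $U_v\coloneqq P_vD_v$ is a square matrix with all rows and columns labelled by $v$.
\item The quiver $Q^{(v)}$ is obtained from $Q^{(v-1)}$ by adjoining a matrix $Z_v$ of new arrows, of the same shape as $D_v$.
\item If $G_v\coloneqq Z_v(1-U_v)-D_v$, then in $kQ^{(n)}$ we have
$$(f,G_1,\ldots,G_n)=(I,Z_1,\ldots,Z_n).$$
\item If $Q$ has no loops then neither does $Q^{(n)}$.
\end{enumerate}
\end{prop}
\begin{proof}
Note first that any matrices as in (1)--(3) satisfy
\begin{equation}\label{leftinverse}
(1+P_vZ_v)(1-U_v)=1+P_vG_v.
\end{equation}
Let $w_s$ and $i_s$ be as in \ref{nakayama}. In each of the path algebras below, write $\mathfrak a$ for the ideal generated by $I^2$ and $J$ for the arrow ideal. We construct the data by induction on $v$, so that modulo $(f,G_1,\ldots,G_v)$ the following hold.
\begin{enumerate}
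\item[(a)] If $i_s\leq v$, then $w_s$ lies in the left ideal generated by the $w_t$ with $i_t>v$.
\item[(b)] If $i_s>v$, then $w_s\equiv\sum_{i_t>v}u_{st}w_t$ for some $u_{st}\in e_{i_s}J\mathfrak ae_{i_t}$.
\end{enumerate}
For $v=0$ this is \ref{nakayama} with $N=3$, because $I^3\subseteq JI^2$.

Suppose that stage $v-1$ is complete. Let $w'$ be the column of those $w_s$ with $i_s=v$, and $w''$ the column of those with $i_s>v$. By (b) we have
$$w'\equiv U_vw'+Xw'',\qquad w''\equiv X'w'+X''w''$$
for some matrices $U_v,X,X',X''$ over $J\mathfrak a$. Write each entry of $U_v$ as $u_{st}=\sum_aa\,u_{st}^a$, where $a$ runs over the arrows $a:v\to j$ of $Q^{(v-1)}$ and $u^a_{st}\in e_j\mathfrak ae_v$. Define
$$(P_v)_{s,(s',a)}\coloneqq\delta_{ss'}\,a,\qquad(D_v)_{(s,a),t}\coloneqq u^a_{st}.$$
Then $U_v=P_vD_v$. Define $Z_v$ and $G_v$ by (2) and (3). Each new arrow runs in the opposite direction to an arrow of $Q^{(v-1)}$, which gives (4). By \eqref{leftinverse}, modulo $(f,G_1,\ldots,G_v)$ we have
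$$w'\equiv(1+P_vZ_v)Xw'',\qquad w''\equiv\bigl(X'(1+P_vZ_v)X+X''\bigr)w''.$$
The first congruence gives (a) at stage $v$. The second gives (b), since $J\mathfrak a$ is a two-sided ideal.

At stage $n$, statement (a) says that every $w_s$ vanishes modulo $(f,G_1,\ldots,G_n)$. So this ideal contains $I$, hence every $D_v$ and $U_v$, and hence every $Z_v$. The other inclusion in (3) is clear.
\end{proof}

\begin{thm}\label{boundquiver}
Let $A=kQ/I$ with $I$ admissible, and let $S_i$ be the simple module at the vertex $i$. In every presentation of $A$ by a quiver with relations, with the same vertex idempotents, one has
$$\#\{\text{relations }i\to j\}-\#\{\text{arrows }i\to j\}\ \geq\ \dim\Ext^2_A(S_i,S_j)-\dim\Ext^1_A(S_i,S_j).$$
There is a presentation for which equality holds for all $i$ and $j$. If $Q$ has no loops, this presentation can be chosen without loops.
\end{thm}
\begin{proof}
Put $M=\Hom_k(S_i,S_j)$, so that $M=e_iMe_j$ and $HH^p(A,M)\cong\Ext^p_A(S_i,S_j)$. Given a presentation $A=kQ'/I'$, the number of its relations from $i$ to $j$ is at least $\dim\Hom_{A^e}(I'/I'^2,M)$. The inequality now follows from \ref{count}.

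The quiver $Q$ has $\dim\Ext^1_A(S_i,S_j)$ arrows from $i$ to $j$. So \ref{count} also shows that $e_i(I/(JI+IJ))e_j$ has dimension $\dim\Ext^2_A(S_i,S_j)$. Lift bases of these spaces to a set $f$ of uniform elements of $I$. Since $J$ acts nilpotently on both sides of $I/I^2$, we have $I=(f)+I^2$. Now apply \ref{triangular}. The matrices $Z_v$ and $G_v$ have the same shape, so equally many arrows and relations are added from $i$ to $j$.
\end{proof}

\subsection{Jacobi algebras}

We follow the terminology of \cite{dwz}, except that loops are allowed. Let $\widehat{kQ}$ be the $J$-adic completion of $kQ$, with arrow ideal $\hat J$. A \textbf{potential} is a possibly infinite linear combination $W$ of cycles of length at least two. It is \textbf{polynomial} if the combination is finite. Two potentials are \textbf{cyclically equivalent} if they agree after cycles are identified with their rotations. They are \textbf{right equivalent} if some continuous automorphism of $\widehat{kQ}$ fixing the vertices takes one to a potential cyclically equivalent to the other. A quiver with potential is \textbf{trivial} if its arrows are divided into opposite pairs $(y,z)$ and its potential is $\sum yz$.

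The cyclic derivative with respect to an arrow $a$ is given by
$$\partial_a(a_1\cdots a_p)=\sum_{a_s=a}a_{s+1}\cdots a_pa_1\cdots a_{s-1}.$$
The \textbf{completed Jacobi algebra} $\cJac(Q,W)$ is the quotient of $\widehat{kQ}$ by the closure of the ideal generated by the $\partial_aW$. By the cyclic chain rule, it is invariant under right equivalence \cite[\S3]{dwz}. If $W$ is polynomial we also have the \textbf{uncompleted Jacobi algebra} $\Jac(Q,W)\coloneqq kQ/(\partial W)$, where $\partial W$ is the set of all cyclic derivatives.

The next lemma is the finite determinacy theorem of Hua and Zhou \cite{huazhou}. We include the usual argument, which works in any characteristic.

\begin{lem}\label{determinacy}
If $\cJac(Q,W)$ is finite-dimensional, then $W$ is right equivalent to a polynomial potential.
\end{lem}
\begin{proof}
Let $\mathcal J$ be the closed Jacobi ideal. It has finite codimension and is the intersection of the ideals $\mathcal J+\hat J^c$, so $\hat J^c\subseteq\mathcal J$ for some $c\geq1$. We show that $W+E$ is right equivalent to $W$ for every potential $E\in\hat J^{2c+1}$. The lemma follows by taking $-E$ to be the tail of $W$.

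Suppose that $E\in\hat J^N$ with $N\geq2c+1$. Each cycle of length $N$ is a product $pq$ with $q$ a path of length $c$. Modulo $\hat J^{c+1}$, the path $q$ is a finite linear combination of elements $b(\partial_aW)b'$ with $b,b'$ paths. Rotating, we see that modulo $\hat J^{N+1}$ the potential $E$ is cyclically equivalent to $-\sum_ah_a\partial_aW$, for some $h_a\in\hat J^{N-c}$ parallel to $a$.

Since $N-c\geq2$, the substitution $a\mapsto a+h_a$ is an automorphism $\phi_N$, and $\phi_N(E)\equiv E$ modulo $\hat J^{N+1}$. Since $2(N-c)\geq N+1$, the potential $\phi_N(W)$ is cyclically equivalent to $W+\sum_ah_a\partial_aW$ modulo $\hat J^{N+1}$. Hence $\phi_N(W+E)$ is cyclically equivalent to $W+E'$ for some $E'\in\hat J^{N+1}$. Repeat the process. As $\phi_N$ is the identity modulo $\hat J^{N-c}$, the composites converge to the required automorphism.
\end{proof}

\begin{thm}\label{jacobi}
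Suppose that $\cJac(Q,W)$ is finite-dimensional. Then there is a quiver with polynomial potential $(Q',W')$, right equivalent to the direct sum of $(Q,W)$ and a trivial quiver with potential, such that $\Jac(Q',W')\cong\cJac(Q,W)$. The arrow ideal of $\Jac(Q',W')$ is nilpotent. If $Q$ has no loops then neither does $Q'$.
\end{thm}
\begin{proof}
We impose the relations of \ref{triangular} using Lagrange multipliers. By \ref{determinacy} we may assume that $W$ is polynomial. Choose $c$ as in the proof of that lemma. The map $kQ\to\cJac(Q,W)$ is onto, and its kernel $I$ equals $(\partial W)+J^N$ for every $N\geq c$. In particular $I\subseteq J$, and taking $N=2c$ gives $I=(\partial W)+I^2$.

Apply \ref{triangular} with $f=\partial W$. For each $v$, adjoin to $Q^{(n)}$ a matrix $Y_v$ of new arrows whose shape is the transpose of the shape of $Z_v$. Call the resulting quiver $Q'$. It has no loops if $Q$ has none. Put
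$$W'\coloneqq W+\sum_{v=1}^n\tr(Y_vG_v).$$
The entries of $G_v-Z_v$ are combinations of paths of length at least two. So there is an automorphism of $\widehat{kQ'}$ which sends $Z_v$ to $G_v$ for all $v$ and fixes all other arrows. It takes $W+\sum_v\tr(Y_vZ_v)$ to $W'$, which is the required right equivalence.

It remains to show that
$$(\partial W')=(I,Z_1,\ldots,Z_n,Y_1,\ldots,Y_n)$$
in $kQ'$. The cyclic derivatives of $W'$ are as follows.
\begin{itemize}
\item Those with respect to $Y_v$ are the entries of $G_v$.
\item Those with respect to $Z_v$ are the entries of $(1-U_v)Y_v$, modulo the ideal $(Y_{v+1},\ldots,Y_n)$. Here we use that $Z_v$ does not occur in $U_v$, in $D_v$, or in $G_{v'}$ for $v'<v$.
\item The derivative with respect to an arrow $a$ of $Q$ is $\partial_aW$, modulo $(Y_1,\ldots,Y_n)$.
\end{itemize}
All of these lie in the right-hand ideal. For the other inclusion, work in $\Jac(Q',W')$. There every $G_v$ is zero, so every $1-U_v$ has a left inverse by \eqref{leftinverse}. The second family of derivatives now gives $Y_v=0$, by descending induction on $v$. The third family then gives $\partial W=0$. By \ref{triangular}(3), the ideal $I$ and all the $Z_v$ vanish too.
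\end{proof}

\section{Minimal models}

In this section we prove Theorem D and the statement about Ginzburg algebras in Theorem C. We attach cells as in Wall's argument for spaces \cite{wall}. Once the zeroth cohomology is correct, nilpotence allows the bar construction to detect every remaining class. The role of \ref{triangular} is to correct the zeroth cohomology without changing the cohomology of the bar construction.

\subsection{A Hurewicz theorem}

Fix $l=k^n$. All dgas will be connective and augmented over $l$, and we write $\bar B$ for the augmentation ideal of $B$. Say that $H^0(B)$ is \textbf{Artinian} if it is finite-dimensional and its augmentation ideal is nilpotent. The bar construction $\BarC B=\bigoplus_{j\geq0}(\bar B[1])^{\otimes_lj}$ computes $l\lot_Bl$. For a dga $B$ and a morphism $\phi$ we put
$$T_p(B)\coloneqq H^{-p}(\BarC B),\qquad T_p(\phi)\coloneqq H^{-p}(\operatorname{cone}\BarC\phi).$$
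A \textbf{dg tensor algebra} is a dga $(T_lV,d)$, with its natural augmentation, where $V$ is a graded $l$-bimodule in nonpositive degrees. Write $d_1:V\to V$ for the linear part of $d$. If $V$ is finite-dimensional, the \textbf{completion} is obtained by completing each degree with respect to tensor length.

The results of this subsection are standard, but we need them in a precise form.

\begin{lem}\label{tortensor}
Let $F$ be a dg tensor algebra on $V$, or the completion of one with $V$ finite-dimensional. Then $l\lot_Fl\simeq l\oplus(V,d_1)[1]$, naturally in $F$.
\end{lem}
\begin{proof}
In both cases $\bar F=V\otimes_lF$ as a graded right module. By connectivity, $d$ maps $V^{-p}$ into $V^{>-p}\otimes_lF$. So the submodules $V^{\geq-p}\otimes_lF$ form a filtration whose quotients are sums of shifts of summands of $F$. Hence $\bar F\lot_Fl\simeq\bar F\otimes_Fl=(V,d_1)$. Now tensor the triangle $\bar F\to F\to l$ with $l$.
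\end{proof}

Say that $\phi:F\to B$ is \textbf{$p$-connected} if its cone has no cohomology in degrees greater than $-p$. Thus $\phi$ is $1$-connected precisely when $H^0(\phi)$ is onto. Write $\pi_p(\phi)\coloneqq H^{-p}(\operatorname{cone}\phi)$, which is an $H^0(F)$-bimodule.

\begin{lem}\label{hurewicz}
Let $\phi:F\to B$ be $p$-connected with $p\geq1$. Then $T_j(\phi)=0$ for $j\leq p$, and there is a natural isomorphism
$$T_{p+1}(\phi)\cong l\otimes_{H^0F}\pi_p(\phi)\otimes_{H^0F}l.$$
\end{lem}
\begin{proof}
Replacing $B$ by a quasi-isomorphic free extension of $F$, we may assume that $\phi$ is injective. Put $N=B/F$. Filter $\BarC B$ by letting the $q$th term be spanned by the tensors with at most $q$ factors outside $\bar F$. This is an exhaustive increasing filtration by subcomplexes, whose zeroth term is $\BarC F$. Its $q$th graded piece is the iterated bar complex which computes
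$$l\lot_FN[1]\lot_F\cdots\lot_FN[1]\lot_Fl,$$
with $q$ copies of $N[1]$. This has cohomology in degrees at most $-q(p+1)$, and for $q\geq2$ that bound is at most $-p-3$. So in degrees $\geq-p-1$, the cohomology of $\BarC B/\BarC F$ agrees with that of the piece with $q=1$. The top cohomology of that piece is the stated tensor product.
\end{proof}

\begin{cor}\label{whitehead}
Let $\phi:F\to B$ induce an isomorphism on $H^0$, and suppose that $H^0(B)$ is Artinian. If $T_j(\phi)=0$ for all $j\leq p$, then $\phi$ is $p$-connected. In particular, if all $T_j(\phi)$ vanish then $\phi$ is a quasi-isomorphism.
\end{cor}
\begin{proof}
The map $\phi$ is $1$-connected. If it is $j$-connected with $j<p$, then \ref{hurewicz} gives $l\otimes_{H^0F}\pi_j(\phi)\otimes_{H^0F}l=0$. The augmentation ideal of $H^0F$ is nilpotent, so $\pi_j(\phi)=0$.
\end{proof}

\subsection{Attaching cells}

\begin{lem}\label{attach}
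Let $F$ be a dg tensor algebra and let $\phi:F\to B$ be $p$-connected with $p\geq1$. Then one can adjoin to $F$ a bimodule $X\cong T_{p+1}(\phi)$ of generators of degree $-p$, and extend $\phi$ to a map $\phi':F'\to B$, in such a way that
$$T_j(\phi')=0\quad(j\leq p+1),\qquad T_j(\phi')\cong T_j(\phi)\quad(j\geq p+2).$$
The classes of the new generators map isomorphically onto $l\otimes_{H^0F}\pi_p(\phi)\otimes_{H^0F}l$.
\end{lem}
\begin{proof}
For an $H^0F$-bimodule $\pi$, write $\bar\pi$ for $l\otimes_{H^0F}\pi\otimes_{H^0F}l$. Choose an $l$-subbimodule $X\subseteq\pi_p(\phi)$ which maps isomorphically to $\overline{\pi_p(\phi)}$. Represent each element $x$ of a uniform basis of $X$ by a uniform cocycle $c_x\in\bar F^{1-p}$ and a uniform element $b_x\in\bar B^{-p}$ with $db_x=\phi(c_x)$. Put $dx=c_x$ and $\phi'(x)=b_x$.

Let $\iota:F\to F'$ be the inclusion. The complex $F'/F$ lies in degrees $\leq-p$, with $F^0\otimes_lX\otimes_lF^0$ in degree $-p$. So the first map in
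$$X\to\overline{\pi_p(\iota)}\to\overline{\pi_p(\phi)}$$
is onto. The composite is an isomorphism, and hence so are both maps. By \ref{hurewicz}, $T_{p+1}(\iota)\to T_{p+1}(\phi)$ is an isomorphism. By \ref{tortensor}, $T_j(\iota)=0$ for $j\neq p+1$. The claim now follows from the long exact sequence of the composite $\phi=\phi'\iota$.
\end{proof}

\begin{thm}\label{models}
Let $B$ be a connective augmented dga with $H^0(B)$ Artinian. Then there are a finite-dimensional $l$-bimodule $M$ and a quasi-isomorphism $(T_lV,d)\to B$ from a dg tensor algebra with
$$V^0\cong T_1(B)\oplus M,\qquad V^{-1}\cong T_2(B)\oplus M,\qquad V^{-p}\cong T_{p+1}(B)\quad(p\geq2).$$
\end{thm}
\begin{proof}
Write $A=H^0(B)$ as $kQ/I$ with $I$ admissible. The span of the arrows of $Q$ is isomorphic to $\bar A/\bar A^2\cong T_1(B)$. Lifting the arrows to $\bar B^0$ gives a $1$-connected map $\phi_0:kQ\to B$. It is an isomorphism on $T_0$ and $T_1$, so $T_j(\phi_0)\cong T_j(B)$ for $j\geq2$.

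Apply \ref{attach} with $p=1$. This adjoins generators $X\cong T_2(B)$ in degree $-1$, and gives a map $\phi_1:F_1\to B$ with $T_j(\phi_1)=0$ for $j\leq2$ and $T_j(\phi_1)\cong T_j(B)$ for $j\geq3$. The boundary map $\pi_1(\phi_0)\to kQ$ is a bimodule map with image $I$. So $dX$ spans $I/(JI+IJ)$, and by nilpotence it generates the bimodule $I/I^2$. This bimodule is finite-dimensional by \ref{sequence}. Hence there is a finite set $f\subseteq dX$ of uniform elements with $I=(f)+I^2$.

At this point $H^0(F_1)$ may be larger than $A$. Take $Z_v$ and $G_v$ as in \ref{triangular}. Form $F_1'$ by adjoining to $F_1$ the entries of each $Z_v$ in degree $0$, together with a matrix $\zeta_v$ of generators of degree $-1$ with $d\zeta_v=G_v$. Let $M$ be the span of the entries of the $Z_v$. Extend $\phi_1$ by sending each $Z_v$ to zero. Each entry of $G_v$ is then sent to an element of $B^0$ whose class in $A$ is zero, and we send the corresponding entry of $\zeta_v$ to a uniform primitive of that element. This defines $\phi_1':F_1'\to B$.

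By \ref{triangular}(3), the map $\phi_1'$ is an isomorphism on $H^0$. The linear part of $G_v$ is $Z_v$, so by \ref{tortensor} the inclusion $F_1\to F_1'$ is an isomorphism on every $T_j$. Hence $T_j(\phi_1')\cong T_j(\phi_1)$ for all $j$, and $\phi_1'$ is $2$-connected by \ref{whitehead}.

Now apply \ref{attach} for $p=2,3,\ldots$ in turn. The $p$th step adjoins a copy of $T_{p+1}(B)$ in degree $-p$ and does not change $H^0$. By \ref{whitehead} the resulting map is $(p+1)$-connected, so the process can be continued. The union is the required dg tensor algebra.
\end{proof}

\begin{cor}[The $D(2)$ property]\label{dtwo}
Let $B$ be a connective augmented dga with $H^0(B)$ Artinian. Suppose that $T_2(B)$ is finite-dimensional and that $T_p(B)=0$ for $p\geq3$. Then $B$ is quasi-isomorphic to a dg tensor algebra on finitely many generators of degrees $0$ and $-1$.
\end{cor}
\begin{proof}
This is immediate from \ref{models}.
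\end{proof}

\subsection{Completions}

For cobar constructions over a field, the following statement appears in \cite[\S4.2]{booth}. We deduce the form that we need from \ref{whitehead}.

\begin{prop}\label{completion}
Let $F=(T_lV,d)$ be a dg tensor algebra with $V$ finite-dimensional and $H^0(F)$ Artinian. Then the completion map $F\to\hat F$ is a quasi-isomorphism.
\end{prop}
\begin{proof}
Write $F^0=kQ$, and choose $c$ with $J^c\subseteq dF^{-1}$. Every element of $\hat J^c$ is a finite sum $\sum px_p$, where $p$ runs over the paths of length $c$ and $x_p\in\widehat{kQ}$. If $p=dy_p$ then $px_p=d(y_px_p)$. So $d\hat F^{-1}$ contains $\hat J^c$, and hence equals $dF^{-1}+\hat J^c$. It follows that $H^0(F)\to H^0(\hat F)$ is an isomorphism. By \ref{tortensor} the completion map is an isomorphism on every $T_j$, and so \ref{whitehead} applies.
\end{proof}

Let $W$ be a polynomial potential on $Q$. Recall that the \textbf{Ginzburg dga} $\Gamma(Q,W)$ \cite{ginzburg} is the dg tensor algebra on the arrows $a$ of $Q$ in degree $0$, their opposites $a^*$ in degree $-1$, and a loop $t_i$ at each vertex in degree $-2$. Its differential is given by $da^*=\partial_aW$ and $dt_i=e_i\bigl(\sum_a[a,a^*]\bigr)e_i$.

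\begin{cor}\label{ginzburg}
For the quiver with potential $(Q',W')$ of \ref{jacobi}, the completion map $\Gamma(Q',W')\to\hat\Gamma(Q',W')$ is a quasi-isomorphism.
\end{cor}
\begin{proof}
We have $H^0\Gamma(Q',W')=\Jac(Q',W')$, which is Artinian by \ref{jacobi}. Apply \ref{completion}.
\end{proof}

\end{document}
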